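\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{{\bf Strong Majorities in Heterogeneous Social Networks}\\
Swing Coalitions and the Size of a Subversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em discrete preference game}, each player of a social network weighs her private belief against the opinions declared by her neighbors. Auletta, Caragiannis, Ferraioli, Galdi and Persiano proved that best responses can subvert a majority of one vote unless all players are stubborn, and that the same question is NP-hard for strong majorities. We determine {\em how large} a majority can be subverted, up to constant factors in the lead and in the stubbornness. The answer holds for all networks, including weighted and directed ones, and for arbitrary stubbornness levels.

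A {\em swing coalition} is a group of players who, moving one after the other, give the minority the lead for a moment. Suppose that a coalition of size $k$ would still move if its members were three times as stubborn. Our main result is that some minority lacking at least $k/10$ votes then wins at equilibrium. Conversely, a winning minority that lacks $k$ votes yields a swing coalition of size $k$. The factor three is optimal.

We deduce that the largest subvertable lead is governed by the strongest {\em majority illusion} that the network admits. In every graph with degrees between $1$ and $d\le 0.99n$ and with mildly stubborn players, a lead of $\Omega(n/d^{1/3})$, and so of $\Omega(n^{2/3})$, can be subverted. Optimal expanders match this bound. Subvertable leads of linear size can be detected approximately in polynomial time. Finally, under majority dynamics, a constant fraction of {\em all} belief assignments on such a graph is subvertable.
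\end{abstract}

\section{Introduction}
People usually talk to each other before they decide. Jurors deliberate, colleagues sound each other out before a hiring vote, and customers read what their friends have posted before they choose a product. What is counted in the end is the position that each person is willing to take in public, and this need not be what she believed at the start.

The models of DeGroot \cite{D74} and of Friedkin and Johnsen \cite{FJ90} describe this process as repeated averaging. When there are only two alternatives, it is more natural to let each agent choose the one that best reconciles her belief with the choices of her friends. This leads to the discrete preference games of Ferraioli {\em et al.}~\cite{FGV12} and Chierichetti {\em et al.}~\cite{CKO13}, which include majority dynamics as a special case. Auletta {\em et al.}~\cite{ACFGP15,ACFGP16} showed that in almost every such game a minority can become the majority. The majorities that they overturn are as narrow as possible. This leaves open how large a lead has to be before it is safe, and whether subversion is rare.

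\paragraph*{Our setting.}
There is a set $V$ of $n\ge 3$ players. As in \cite{ACFGP16}, $n$ is odd, and we write $m=(n+1)/2$. Player $x$ gives weight $w_{xy}\ge 0$ to player $y$, with $w_{xx}=0$, and her {\em degree} is $d_x=\sum_y w_{xy}$. We speak of a {\em digraph} if all weights are $0$ or $1$, and of a {\em graph} if they are also symmetric. Player $x$ has a {\em belief} $b(x)\in\{0,1\}$ and a level $\alpha_x\in[0,1)$. She declares an {\em opinion} $o(x)\in\{0,1\}$ at cost
$$\alpha_x\,|o(x)-b(x)|+(1-\alpha_x)\sum_{y}w_{xy}\,|o(x)-o(y)|.$$
We call $s_x=\alpha_x/(1-\alpha_x)$ the {\em stubbornness} of $x$ and write $s$ for the vector of these numbers. The case $s=0$ is {\em majority dynamics}.

We identify a belief assignment with the set $B$ of players who believe $1$, and a state with the set $S$ of players who declare $1$. Play starts from the truthful state $S=B$. In a {\em move}, one player changes her opinion and strictly lowers her cost. An {\em equilibrium} is a state with no move.

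If $|B|=m-k$ with $k\ge1$, we say that $B$ has {\em gap} $k$. The minority then lacks $k$ votes, and the majority leads by $2k-1$. Such a $B$ is {\em subvertable} if some sequence of moves leads to an equilibrium $S$ with $|S|\ge m$. For a fixed network, we study
$$\lambda(s)=\text{the largest gap of a subvertable belief assignment},$$
where $\lambda(s)=0$ if there is none.

\paragraph*{Our contribution.}
The {\em pressure} on $x$ in state $S$ is $h_x(S)=\sum_{y\in S}w_{xy}-\sum_{y\notin S}w_{xy}$. A player who believes $0$ moves to opinion $1$ exactly when her pressure exceeds her stubbornness.

\begin{definition}[Swing coalition]
Distinct players $t_1,\ldots,t_k$ form a {\em swing coalition} for $s$ if there is a set $B$ of at most $m-k$ other players such that
$$h_{t_i}\bigl(B\cup\{t_1,\ldots,t_{i-1}\}\bigr)>s_{t_i}\qquad\text{for } i=1,\ldots,k.$$
The largest size of a swing coalition is denoted by $\kappa(s)$.
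\end{definition}

In a graph, a swing coalition of size one is precisely a non-stubborn vertex in the sense of \cite{ACFGP16}. So the characterization of that paper says that $\lambda(s)\ge1$ if and only if $\kappa(s)\ge 1$. The definition asks nothing about equilibria: the players who support the coalition may later defect, and the coalition may then turn back. Our main result (Theorem~\ref{thm:main}) is that
\begin{center}
{\em in every network, $\ \kappa(3s)/10\le\lambda(s)\le\kappa(s)$.}
\end{center}
The factor $3$ is needed. For every $A<3$ there are graphs with $\kappa(As)=\Omega(n)$ and $\lambda(s)=O(\sqrt n)$ (Theorem~\ref{thm:three}).

We then remove the dynamics from the answer altogether. Up to constants, a gap $k$ can be subverted if and only if there is a set whose share of the population is overestimated by $k$ players $x$, each by at least $k/n+s_x/d_x$ (Theorem~\ref{thm:illusion}). This gives the optimal general bound (Theorems~\ref{thm:degree} and~\ref{thm:expander}):
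\begin{center}
{\em if all degrees of a graph lie between $1$ and $d\le0.99n$ and all $\alpha_x<1/2$,\\ then $\lambda(s)=\Omega(n/d^{1/3})$, and this is best possible.}
\end{center}
It also gives a polynomial-time algorithm that either certifies $\lambda(s)<2\varepsilon n$ or exhibits a witness that a gap of order $\varepsilon^{3/2}n$ is subvertable when stubbornness is scaled by a factor of order $\sqrt\varepsilon$ (Theorem~\ref{thm:algo}). So the NP-hard problem of \cite{ACFGP16} on strong majorities becomes tractable once constant-factor slack is allowed.

Our last result concerns typical beliefs (Theorem~\ref{thm:random}):
\begin{center}
{\em under majority dynamics on a graph with degrees between $1$ and $0.99n$,\\ uniformly random beliefs can be subverted with probability $\Omega(1)$.}
\end{center}

Two features of \cite{ACFGP16} are not retained. We schedule all the moves, whereas there only the first one is scheduled. Also, our algorithm always finds the swing coalition, but it finds the subvertable assignment itself only for $s=0$, since the general proof has a topological step.

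\paragraph*{Previous work.}
The networks in which some majority can be subverted were characterized in \cite{ACFGP15} for majority dynamics and in \cite{ACFGP16} for heterogeneous stubbornness. Both proofs start from a locally minimal bisection, and both papers prove NP-hardness for leads of linear size. Variants of the dynamics are examined in \cite{ACFGP17}. Auletta, Ferraioli and Greco \cite{AFG18} show that a suitable half of the players can always reach consensus. The two-phase schedule that we use is known for majority dynamics; see Bredereck and Elkind \cite{BE17}.

The power of small coalitions under local majority rules is surveyed by Peleg \cite{P02}. For synchronous updates, Jankola {\em et al.}~\cite{JBKZ25} use the cavity method to predict how small a minority can take over a random regular graph. Another line of work starts from random opinions and asks when a fixed schedule preserves the initial bias \cite{MNT14,TT15,GS26}. The majority illusion was described by Lerman, Yan and Wu \cite{LYW16}, and its complexity was studied by Grandi {\em et al.}~\cite{GKLRT23}.

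Our main external tools are Suksompong's theorem on agreeable sets \cite{S16}, which rests on the Kneser--Lov\'asz theorem, and the algorithmic Grothendieck inequality of Alon and Naor \cite{AN06}. The reweighting in Lemma~\ref{lem:round} is a finite version of the change of density in Maurey's factorization theorems \cite{M74}. The vectors in Theorem~\ref{thm:degree} imitate the classical argument for unbalancing lights \cite{AS16}. Theorem~\ref{thm:random} is in the spirit of Kalai's quantitative form of Arrow's theorem \cite{K02}.

\paragraph*{Notation.}
We write $\ov A=V\setminus A$ and $W(x,A)=\sum_{y\in A}w_{xy}$. The pressure $h_x(S)$ is nondecreasing in $S$ and does not depend on whether $x\in S$.

\section{Definitions and Technical Overview}
This section describes the best outcome that a minority can reach and outlines the proof of the main theorem.

\paragraph*{The optimistic equilibrium.}
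Given beliefs $B$, the {\em threshold} of $x$ is $\theta_x=-s_x$ if $x\in B$ and $\theta_x=s_x$ otherwise. Comparing the two costs shows that $x\notin S$ can {\em move up} if and only if $h_x(S)>\theta_x$, and that $x\in S$ can {\em move down} if and only if $h_x(S)<\theta_x$.

A state is {\em closed} if nobody can move up and {\em cohesive} if nobody can move down. Intersections of closed states are closed, and unions of cohesive states are cohesive. So we may define $U(B)$ as the smallest closed state containing $B$, and $F(B)$ as the largest cohesive subset of $U(B)$.

\begin{lemma}\label{lem:opt}
The state $F(B)$ is an equilibrium, it is reached from $B$ by moves up followed by moves down, and it contains every equilibrium reachable from $B$. Moreover, $U(B)$ and $F(B)$ are nondecreasing in $B$, and $F(B)\cup F(\ov B)=V$.
\end{lemma}
\begin{proof}
No move leads from a subset of a closed state to a state that is not such a subset. Hence all reachable states lie in $U(B)$, and moving up as long as possible ends at $U(B)$. Dually, moving down from $U(B)$ as long as possible ends at $F(B)$. In $F(B)$, a player outside $U(B)$ cannot move up because $U(B)$ is closed, and a player inside $U(B)$ cannot move up because $F(B)$ is maximal. So $F(B)$ is an equilibrium. Every reachable equilibrium is a cohesive subset of $U(B)$, so it lies in $F(B)$.

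Enlarging $B$ lowers the thresholds, which gives monotonicity. Finally, exchanging the two opinions shows that the complement of $F(\ov B)$ is an equilibrium reachable from $B$.
\end{proof}

Thus a minority $B$ is subvertable if and only if $|F(B)|\ge m$. The empty set is not subvertable, so $\lambda(s)\le m-1$.

\paragraph*{Lasting converts are as good as believers.}
The beliefs of players who convert and stay converted do not affect the outcome.

\begin{lemma}\label{lem:prepay}
Let $J\subseteq U(B)\setminus B$ and $B'=B\cup J$. If $h_x(F(B'))\ge s_x$ for every $x\in J$, then $F(B)=F(B')$.
\end{lemma}
\begin{proof}
The thresholds for $B$ and $B'$ differ only on $J$. So $U(B)$ is also closed for $B'$, and $U(B)=U(B')$. By hypothesis, $F(B')$ is cohesive for $B$. Hence $F(B')\subseteq F(B)\subseteq F(B')$.
\end{proof}

\paragraph*{A safe majority loses few believers.}
We call the players of $B\setminus F(B)$ the {\em obstructions} of $B$. They believe $1$ but declare $0$ in every reachable equilibrium.

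\begin{lemma}\label{lem:few}
Let $\lambda=\lambda(s)$ and $|B|=m+\lambda$. Then $|F(B)|\ge m$, and $B$ has at most $2\lambda$ obstructions.
\end{lemma}
\begin{proof}
The set $C=\ov B$ has gap $\lambda+1$, so $|F(C)|<m$. By Lemma~\ref{lem:opt}, $|F(B)|\ge m$ and $B\setminus F(B)\subseteq F(C)\setminus C$.

Suppose that $F(C)\setminus C$ contains a set $J$ of size $2\lambda+1$. Every $x\in J$ has $h_x(F(C\cup J))\ge h_x(F(C))\ge s_x$, so Lemma~\ref{lem:prepay} gives $F(C)=F(C\cup J)$. But $|C\cup J|=m+\lambda$, so the first claim gives $|F(C\cup J)|\ge m$. This is a contradiction.
\end{proof}

\paragraph*{From obstructions to agreeable sets.}
Now take a large swing coalition and put it inside a set $B$ of size $m+\lambda$. If many of its members keep a high pressure in $F(B)$, then Lemma~\ref{lem:prepay} lets us drop their beliefs, and we win. Otherwise the few obstructions must carry a large weight for most of the coalition. In that case we discard $B$ and look for new beliefs that keep all these players on our side at once. The following theorem lets us do so at a cost proportional to their number.

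\begin{lemma}[Suksompong \cite{S16}]\label{lem:agree}
Let $\varphi_1,\ldots,\varphi_q$ be real nondecreasing functions on the subsets of a finite set $Z$. There is $X\subseteq Z$ with $|X|\le(|Z|+q)/2$ such that $\varphi_j(X)\ge\varphi_j(Z\setminus X)$ for all $j$.
\end{lemma}

\section{Main theorem}
\begin{theorem}\label{thm:main}
For every network and every stubbornness vector $s$,
$$\kappa(3s)/10\le\lambda(s)\le\kappa(s).$$
\end{theorem}

\subsection{Warm-up Cases}\label{sec:warm}
\paragraph*{The upper bound.}
Consider a sequence of moves that subverts a set $B$ with gap $k$. At least $k$ players outside $B$ move up. Let $t_1,\ldots,t_k$ be the first $k$ to do so. When $t_i$ first moves, the state is a subset of $B\cup\{t_1,\ldots,t_{i-1}\}$. So these players form a swing coalition.

\paragraph*{A single swing player.}
Suppose that $\lambda(s)=0$ and $\kappa(s)\ge1$. Then there are a set $B$ of size $m$ and a player $t\in B$ with $h_t(B)>s_t$. By Lemma~\ref{lem:few}, $B\subseteq F(B)$. By Lemma~\ref{lem:prepay}, $F(B\setminus\{t\})=F(B)$, so $B\setminus\{t\}$ is subvertable, a contradiction. Hence $\lambda(s)\ge 1$ if and only if $\kappa(s)\ge1$. This recovers the characterization of \cite{ACFGP16} and extends it to weighted directed networks.

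\paragraph*{Majority dynamics.}
Let $s=0$ and take a swing coalition of size $K\ge1$. Put $k=\lceil K/2\rceil$. Extend the coalition and its supporting set to a set $B$ of size $m+k-1$, and remove $2k-1$ coalition members from $B$ to obtain $C$. The removed players lie in $U(C)$ and all thresholds are zero, so $F(C)=F(B)$. If this state is a majority, then $C$ is subvertable. If not, then $\ov B$ is subvertable by Lemma~\ref{lem:opt}. Both sets have gap $k$. So the coalition yields a subvertable assignment with gap $\lceil K/2\rceil$ in polynomial time.

\subsection{Properties of the obstructions}
We say that a set $H$ {\em controls} a sequence $t_1,\ldots,t_r$ of distinct players outside $H$ if
\begin{equation}\label{eq:control}
W(t_i,H)>s_{t_i}+W(t_i,\{t_{i+1},\ldots,t_r\})\qquad\text{for } i=1,\ldots,r.
\end{equation}

\begin{lemma}\label{lem:obstruct}
Let $\lambda=\lambda(s)$. Some set of at most $2\lambda$ players controls a sequence of at least $\kappa(3s)-4\lambda$ players.
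\end{lemma}
\begin{proof}
Let $t_1,\ldots,t_K$ be a largest swing coalition for $3s$, with supporting set $B_0$. Extend $B_0\cup\{t_1,\ldots,t_K\}$ to a set $B$ of size $m+\lambda$. Let $H$ be the set of obstructions of $B$, so that $|H|\le2\lambda$ by Lemma~\ref{lem:few}. Call $t_i$ {\em safe} if $h_{t_i}(F(B))\ge s_{t_i}$.

Suppose that there is a set $J$ of $2\lambda+1$ safe players, and let $C=B\setminus J$. By induction on $i$, every $t_i$ lies in $U(C)$. So Lemma~\ref{lem:prepay} gives $F(C)=F(B)$, which is a majority by Lemma~\ref{lem:few}. This is impossible, because $C$ has gap $\lambda+1$. Hence at most $2\lambda$ players are safe.

If $t_i$ is not safe, then
$$s_{t_i}>h_{t_i}(F(B))\ge h_{t_i}(B)-2W(t_i,H)>3s_{t_i}+2W(t_i,\{t_{i+1},\ldots,t_K\})-2W(t_i,H).$$
Therefore $H$ controls the subsequence of those $t_i$ that are neither safe nor in $H$.
\end{proof}

\subsection{A small set controls many players}
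\begin{lemma}\label{lem:control}
If $H$ controls a sequence of $r$ players, then $\lambda(s)\ge r/2-|H|$.
\end{lemma}
\begin{proof}
Assume that $r>2|H|$. Let $T=\{t_1,\ldots,t_r\}$ and $Z=V\setminus(H\cup T)$. Consider the auxiliary game in which each $y\in H$ has stubbornness $d_y$, so that she never leaves her belief. For $X\subseteq Z$, let $U_X$ and $F_X$ be the states $U(X\cup H)$ and $F(X\cup H)$ of the auxiliary game. Both contain $H$. We first prove that
\begin{equation}\label{eq:cover}
F_X\cup F_{X'}=V,\qquad\text{where } X'=Z\setminus X.
\end{equation}
This does not follow from Lemma~\ref{lem:opt}, because the players of $T$ believe $0$ on both sides.

We use the following observation. If $S$ and $S'$ both contain $H$, and $S\cup S'\supseteq V\setminus R$, then for every $x$
\begin{equation}\label{eq:sum}
h_x(S)+h_x(S')\ge2W(x,H)-2W(x,R).
\end{equation}
Let $\theta$ and $\theta'$ be the thresholds for the beliefs $X\cup H$ and $X'\cup H$. Their sum is $0$ on $Z$ and $2s_x$ on $T$. So \eqref{eq:control} gives
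\begin{equation}\label{eq:theta}
\theta_x+\theta'_x\le2W(x,H)\qquad\text{for all }x\notin H.
\end{equation}

First, $U_X\cup U_{X'}=V$. Indeed, this union contains $Z\cup H$. If it contains $t_1,\ldots,t_{i-1}$, then \eqref{eq:sum} and \eqref{eq:control} give $h_{t_i}(U_X)+h_{t_i}(U_{X'})>2s_{t_i}$. One of the two pressures exceeds $s_{t_i}$, and the corresponding closed state contains $t_i$.

Second, $U_X\cup F_{X'}=V$. To see this, follow the moves down from $U_{X'}$ to $F_{X'}$. Suppose that the current state $S$ satisfies $U_X\cup S=V$ and that $x$ moves down. Then $x\notin H$ and $h_x(S)<\theta'_x$. By \eqref{eq:sum} and \eqref{eq:theta}, $h_x(U_X)>\theta_x$. So $x\in U_X$, and the union is still $V$ after the move.

Third, the state $Y=H\cup\ov{F_{X'}}$, which we now know to lie in $U_X$, is cohesive for the beliefs $X\cup H$. Indeed, each $x\in Y\setminus H$ lies outside the closed state $F_{X'}$, so $h_x(F_{X'})\le\theta'_x$. Then \eqref{eq:sum} and \eqref{eq:theta} give $h_x(Y)\ge\theta_x$. Hence $Y\subseteq F_X$, which proves \eqref{eq:cover}.

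Now consider the $|H|+1$ functions
$$\varphi_0(X)=|F_X|-n/2\qquad\text{and}\qquad\varphi_y(X)=h_y(F_X)\quad(y\in H).$$
They are nondecreasing by Lemma~\ref{lem:opt}. By \eqref{eq:cover}, each of them satisfies $\varphi(X)+\varphi(Z\setminus X)\ge0$. So Lemma~\ref{lem:agree} gives a set $X$ on which all of them are nonnegative and for which
$$|X\cup H|\le\frac{(n-|H|-r)+(|H|+1)}{2}+|H|=m-\frac r2+|H|.$$
The moves from $X\cup H$ to $F_X$ are made by players outside $H$, so they are also moves of the original game. Each $y\in H$ has $h_y(F_X)\ge0\ge-s_y$, so $F_X$ is an equilibrium of the original game. Finally, $|F_X|\ge m$. Thus $X\cup H$ is subvertable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:warm}. With $\lambda=\lambda(s)$, Lemmas~\ref{lem:obstruct} and~\ref{lem:control} give $\lambda\ge(\kappa(3s)-4\lambda)/2-2\lambda$. This is the lower bound.
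\end{proof}

\section{Swing coalitions and majority illusions}
For a player $x$ with $d_x>0$, put
$$p(x,A)=W(x,A)/d_x,\qquad \rho_x=s_x/d_x,\qquad M_{xy}=w_{xy}/d_x-1/n.$$
The row $M_x=(M_{xy})_y$ has sum zero. If $\sigma\in\{-1,1\}^V$ equals $1$ exactly on $S$, then $M_x\sigma=2(p(x,S)-|S|/n)$. This is twice the amount by which $x$ overestimates the share of $S$. Equivalently,
\begin{equation}\label{eq:bias}
h_x(S)/d_x=M_x\sigma-(n-2|S|)/n.
\end{equation}

\begin{definition}[Illusion number]
The {\em illusion number} $\iota(s)$ is the largest $k$ such that, for some $\sigma\in\{-1,1\}^V$, at least $k$ players $x$ of positive degree satisfy $M_x\sigma\ge\rho_x+k/n$. Its relaxation $\gamma(s)$ is the largest $k$ such that, for some Euclidean vectors $(v_y)_{y\in V}$ of norm at most $1$, at least $k$ such players satisfy $\|\sum_yM_{xy}v_y\|\ge\rho_x+k/n$.
\end{definition}

\begin{theorem}\label{thm:illusion}
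There are absolute constants $c>0$ and $C\ge1$ such that, for every network and every $s$,
$$c\,\iota(Cs)-1\le c\,\gamma(Cs)-1\le\lambda(s)\le2\,\iota(s).$$
\end{theorem}

\subsection{Rounding vectors to a coalition}
We use Grothendieck's inequality in the following form \cite{AN06}. For real numbers $a_{ty}$ and vectors $u_t,v_y$ of norm at most $1$, there are signs $\epsilon_t,z_y$ with $\sum a_{ty}\epsilon_tz_y\ge\frac12\sum a_{ty}\langle u_t,v_y\rangle$, and they can be found in randomized polynomial time. The inequality controls only a sum over the players, so we first reweight the players to prevent a few of them from dominating it.

\begin{lemma}\label{lem:round}
There is an absolute constant $c_0>0$ with the following property. Let $T$ be a set of $k$ players of positive degree. Let $(v_y)$ be vectors of norm at most $1$ with $\|\sum_yM_{ty}v_y\|\ge\beta_t:=\rho_t+k/n$ for all $t\in T$. Then there is a swing coalition for $c_0s$ of size $\lfloor c_0k\rfloor$, and it can be found in randomized polynomial time.
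\end{lemma}
\begin{proof}
Let $j=\lfloor c_0k\rfloor$, where $c_0\le1/256$ is fixed below. We may assume that $j\ge1$.

{\em Choosing the weights.}
Let $\mathcal X$ be the set of positive semidefinite $n\times n$ matrices with diagonal entries at most $1$. Put $q_t(X)=M_tXM_t^{\top}$, which lies in $[0,4]$ for $X\in\mathcal X$. The Gram matrix $X^0$ of the $v_y$ satisfies $q_t(X^0)\ge\beta_t^2\ge n^{-2}$. We claim that there is $X^*\in\mathcal X$ such that the numbers $r_t=\sqrt{q_t(X^*)}$ are positive and
\begin{equation}\label{eq:fair}
\sum_{t\in T}q_t(X)/r_t^2\le2k\qquad\text{for all }X\in\mathcal X.
\end{equation}
Start with $X^*=X^0$. If some $X$ violates \eqref{eq:fair}, replace $X^*$ by $(1-\tau)X^*+\tau X$ with $\tau=1/(4k)$. This multiplies $\prod_tq_t(X^*)$ by at least $(1-\tau)^k(1+2k\tau)\ge9/8$. So the process stops after $O(k\log n)$ steps. Each step solves a semidefinite program, and the constants leave room for numerical error.

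Taking $X=zz^\top$ in \eqref{eq:fair} gives
\begin{equation}\label{eq:square}
\sum_{t\in T}(M_tz/r_t)^2\le2k\qquad\text{for all }z\in[-1,1]^V.
\end{equation}
Taking $X=X^0$ shows that $T_1=\{t\in T:\beta_t\le2r_t\}$ has at least $k/2$ members.

{\em Choosing the state.}
Write $X^*$ as the Gram matrix of vectors $v^*_y$, and consider the unit vectors $u_t=\sum_yM_{ty}v_y^*/r_t$. Then $\sum_{t\in T_1}\sum_y(M_{ty}/r_t)\langle u_t,v_y^*\rangle=|T_1|$. By Grothendieck's inequality, there are signs with $\sum_{t\in T_1}\epsilon_tM_tz/r_t\ge k/4$. So for one of the two sign classes $T_2\subseteq T_1$, the vector $a=\sum_{t\in T_2}M_t/r_t$ has $\|a\|_1\ge k/8$.

Let $S$ consist of the $m-j$ players with the largest entries in $a$, and let $\sigma$ be its sign vector. The sum of the $i$ largest entries of $a$ is concave in $i$, vanishes at $i=0$ and $i=n$, and has maximum $\|a\|_1/2$. Since $n/3\le|S|\le n/2$, the entries in $S$ sum to at least $\|a\|_1/6$. Hence
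$$\sum_{t\in T_2}M_t\sigma/r_t=a\sigma\ge\|a\|_1/3\ge k/24.$$
The players of $T_3=\{t\in T_2:M_t\sigma\ge r_t/48\}$ contribute at least $k/48$ to this sum. By \eqref{eq:square} and Cauchy--Schwarz, $|T_3|\ge k/4608$.

{\em Choosing the coalition.}
The coalition has to lie outside its supporting set, so we need players who give each other little weight. Let $z$ be the indicator vector of $T_3$. For $t\in T_3$ we have $p(t,T_3)=M_tz+|T_3|/n\le M_tz+2r_t$. By \eqref{eq:square},
$$\sum_{t\in T_3}p(t,T_3)/r_t\le\sqrt2\,k+2k\le4k.$$
Form $R\subseteq T_3$ by keeping each player independently with probability $\eta$. Call $t\in R$ {\em good} if $p(t,R)\le r_t/384$. Since $w_{tt}=0$, Markov's inequality shows that the expected number of good players is at least $\eta k/4608-1536\,\eta^2k$. For a suitable absolute constant $\eta$, this is at least $2c_1k$ with $c_1>0$ absolute. So with constant probability there are at least $c_1k$ good players. Set $c_0=\min\{c_1,1/256\}$.

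Let $T_0$ be a set of $j$ good players and $B=S\setminus T_0$. Then $|B|\le m-j$. By \eqref{eq:bias}, every $t\in T_0$ satisfies
$$\frac{h_t(B)}{d_t}\ge M_t\sigma-\frac{2j-1}{n}-2p(t,R)>\frac{r_t}{64}-\frac{2j}{n}\ge\frac{\beta_t}{128}-\frac{k}{128\,n}=\frac{\rho_t}{128}.$$
So $T_0$, in any order, is a swing coalition for $c_0s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:illusion}]
Signs are vectors of norm $1$, so $\iota\le\gamma$. With $C=3/c_0$, Lemma~\ref{lem:round} gives $\kappa(3s)\ge\lfloor c_0\gamma(Cs)\rfloor$. The lower bound now follows from Theorem~\ref{thm:main}.

For the upper bound, let $t_1,\ldots,t_K$ be a swing coalition with supporting set $B$, where $K\ge 1$. Put $j=\lceil K/2\rceil$ and $S=B\cup\{t_1,\ldots,t_{j-1}\}$. Then $n-2|S|\ge2K-2j+1\ge j$, and $h_{t_i}(S)>s_{t_i}$ for $i\le j$. By \eqref{eq:bias}, $\iota(s)\ge j$. Hence $\lambda(s)\le\kappa(s)\le2\iota(s)$.
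\end{proof}

\subsection{The lead that can always be subverted}
\begin{theorem}\label{thm:degree}
There is an absolute constant $c'>0$ with the following property. Let $1\le d\le0.99n$ and $0<\rho\le c'$, and put
$$N=\min\Bigl\{\frac{n}{d^{1/3}},\ \frac{n}{\rho^2d}\Bigr\}.$$
Suppose that in a digraph at least $N$ players $x$ have $1\le d_x\le d$ and satisfy $s_x<1$ or $s_x\le\rho d_x$. Then $\lambda(s)\ge c'N-1$.
\end{theorem}

If all $\alpha_x<1/2$, then all $s_x<1$, and we may take $\rho$ as small as we like. In particular, a lead of order $n^{2/3}$ can be subverted as soon as $2n^{2/3}$ players have degree between $1$ and $0.99n$.

\begin{proof}
Pressures in a digraph are integers, so all values $s_x\in(0,1)$ define the same moves. We may therefore assume that the given players satisfy $\rho_x\le\rho$. Let $k=\lfloor c_2N\rfloor$ for a small absolute constant $c_2$. We may assume that $k\ge1$. Let $T$ consist of $k$ of the given players.

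Put $D=\max\{1,4kd/n\}$, and let $P$ be the set of players $y$ with $\sum_{t\in T}w_{ty}>D$. Then $|P|\le n/4$. Take orthonormal vectors $e_0$ and $(e_t)_{t\in T}$, and define
$$v_y=e_0\quad\text{for }y\in P,\qquad v_y=D^{-1/2}\sum_{t\in T}w_{ty}e_t\quad\text{for }y\notin P.$$
These vectors have norm at most $1$. Fix $t\in T$ and let $u=\sum_yM_{ty}v_y$. If $p(t,P)\ge1/2$, then $\langle u,e_0\rangle=p(t,P)-|P|/n\ge1/4$. Otherwise,
$$\langle u,e_t\rangle=D^{-1/2}\,(1-d_t/n)\,p(t,\ov P)\ge\frac{1}{200\sqrt D}.$$
Put $\mu=\max\{d^{-1/3},\rho\}$, so that $N=n/(d\mu^2)$. In both cases,
$$\|u\|\ge\frac1{400}\min\Bigl\{1,\sqrt{\frac{n}{kd}}\Bigr\}\ge\frac1{400}\min\Bigl\{1,\frac{\mu}{\sqrt{c_2}}\Bigr\}.$$
On the other hand, $k/n\le c_2\mu$. So $C\rho_t+k/n$ is at most $(C+1)\mu$ and also at most $Cc'+c_2$, where $C$ is the constant of Theorem~\ref{thm:illusion}. If $c_2$ and $c'$ are small enough, it follows that $\|u\|\ge C\rho_t+k/n$. Thus $\gamma(Cs)\ge k\ge c_2N/2$, and Theorem~\ref{thm:illusion} completes the proof.
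\end{proof}

\subsection{Detecting strong subvertable majorities}
\begin{theorem}\label{thm:algo}
There are an absolute constant $c''>0$ and a randomized polynomial-time algorithm with the following property. The input is a network, a vector $s$ and a number $\varepsilon=k/n$ with $k\in\{1,\ldots,n\}$. The algorithm either certifies that $\lambda(s)<2\varepsilon n$, or returns a swing coalition which proves that
$$\lambda\bigl(c''\sqrt\varepsilon\,s\bigr)\ge c''\varepsilon^{3/2}n-1.$$
In the second case, if $s=0$ and this bound is positive, it also returns a subvertable assignment with at least this gap.
\end{theorem}
\begin{proof}
With $\mathcal X$ and $q_t$ as in Lemma~\ref{lem:round}, maximize
$$\sum_{t:\,d_t>0}\min\bigl\{1,\ q_t(X)/(\rho_t+\varepsilon)^2\bigr\}$$
over $X\in\mathcal X$. This is a semidefinite program. If $\lambda(s)\ge2k$, then $\iota(s)\ge k$ by Theorem~\ref{thm:illusion}, and so the optimum is at least $k$. We can therefore either certify that $\lambda(s)<2k$ or find $X$ of value at least $k/2$.

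In the second case, the terms smaller than $\varepsilon/4$ contribute at most $k/4$. So at least $k/4$ players satisfy $\sqrt{q_t(X)}\ge\frac12\sqrt\varepsilon\,(\rho_t+\varepsilon)$. Apply Lemma~\ref{lem:round} to $\lfloor\varepsilon^{3/2}n/4\rfloor$ of them, with stubbornness $\frac12\sqrt\varepsilon\,s$. The resulting coalition remains a swing coalition if stubbornness is lowered, so Theorem~\ref{thm:main} gives the bound. For $s=0$, use the construction in Section~\ref{sec:warm}.
\end{proof}

\section{Random beliefs}
We now ask how often a minority can win under majority dynamics. Let $\|w_x\|$ be the Euclidean norm of $(w_{xy})_y$. Define $\eta_x\ge0$ by
$$\eta_x^2=1-\frac{d_x^2}{(n-1)\|w_x\|^2}\quad\text{if }d_x>0,\qquad\eta_x=0\quad\text{if } d_x=0.$$
In a digraph, $\eta_x^2=1-d_x/(n-1)$ whenever $d_x>0$.

\begin{theorem}\label{thm:random}
Let $s=0$, and let $B$ be a uniformly random subset of $V$. In every network, the smaller of $B$ and $\ov B$ is subvertable with probability at least $\frac{1}{192\,n}\sum_x\eta_x^2$.
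\end{theorem}
\begin{proof}
Let $\sigma$ be the sign vector of $B$. Let $f$ and $\Maj$ be the indicators of $|F(B)|\ge m$ and $|B|\ge m$. By Lemma~\ref{lem:opt}, the smaller of $B$ and $\ov B$ is subvertable whenever $f\ne\Maj$. We distinguish $f$ from $\Maj$ by means of the statistic
$$\Phi=\sum_{x:\,d_x>0}\eta_x\sigma_xg_x,\qquad\text{where } g_x=\frac{\max\{h_x(B),0\}}{\|w_x\|}.$$
Note that $g_x$ does not depend on $\sigma_x$. Put $A=\sum_x\eta_x^2$, and assume that $A>0$.

If $g_x>0$, then $x\in U(B\setminus\{x\})$. All thresholds are zero, so $F(B)$ then does not depend on $\sigma_x$. Hence $\E[f\Phi]=0$.

Next, let $\mathcal E_x$ be the event that the other $n-1$ players are evenly split. Its probability is at least $1/\sqrt{2n}$, and $\E[\Maj\cdot\sigma_xg_x]=\frac12\Pr[\mathcal E_x]\,\E[g_x\mid\mathcal E_x]$. To sample an even split, take a uniformly random perfect matching of the other players and give opposite random signs to the two members of each pair. Put $u_y=w_{xy}-d_x/(n-1)$ for $y\ne x$, so that $\|u\|=\eta_x\|w_x\|$. Let $Q$ be the sum of $(u_y-u_{y'})^2$ over the pairs $\{y,y'\}$ of the matching. Then
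$$Q\le2\|u\|^2\qquad\text{and}\qquad\E Q=\frac{n-1}{n-2}\|u\|^2\ge\|u\|^2,$$
so $\E\sqrt Q\ge\|u\|/\sqrt2$. Given the matching, $h_x(B)$ is a sum of independent symmetric signs with variance $Q$. By Khintchine's inequality \cite{Sz76}, its expected absolute value is at least $\sqrt{Q/2}$. By symmetry, $\E[g_x\mid\mathcal E_x]\ge\eta_x/4$. Therefore
$$\E[(\Maj-f)\Phi]\ge\frac{A}{8\sqrt{2n}}.$$

It remains to bound $\E\Phi^2$. We have $\E g_x^2=1/2$. For $x\ne y$, fix all signs other than $\sigma_x$ and $\sigma_y$. The conditional expectation of $\sigma_x\sigma_yg_xg_y$ is the product of those of $\sigma_yg_x$ and $\sigma_xg_y$. These lie in $[0,w_{xy}/\|w_x\|]$ and $[0,w_{yx}/\|w_y\|]$, respectively. Summing over players of positive degree,
$$\E\Phi^2\le\frac A2+\sum_{x\ne y}\frac{\eta_xw_{xy}}{\|w_x\|}\cdot\frac{\eta_yw_{yx}}{\|w_y\|}\le\frac A2+\sum_{x\ne y}\frac{\eta_x^2w_{xy}^2}{\|w_x\|^2}=\frac{3A}2.$$
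By Cauchy--Schwarz, $\Pr[f\ne\Maj]\ge\dfrac{A^2/(128n)}{3A/2}=\dfrac{A}{192n}$.
\end{proof}

\section{Lower Bounds}
We finally show that neither Theorem~\ref{thm:degree} nor the factor $3$ in Theorem~\ref{thm:main} can be improved.

\begin{theorem}\label{thm:expander}
Consider a $d$-regular graph whose adjacency eigenvalues, apart from the top one, have absolute value at most $2\sqrt d$. If all players have stubbornness $\rho d$ with $\rho>0$, then
$$\lambda(s)\le8\min\Bigl\{\frac{n}{d^{1/3}},\ \frac{n}{\rho^2d}\Bigr\}.$$
The bound $\lambda(s)\le 8n/d^{1/3}$ holds for every $s$.
\end{theorem}
\begin{proof}
The matrix $M$ has operator norm at most $2/\sqrt d$, so $\|M\sigma\|^2\le4n/d$ for every sign vector $\sigma$. Hence $k=\iota(s)$ satisfies $k(k/n)^2\le4n/d$ for every $s$, and $k\rho^2\le4n/d$ in the first case. Now apply Theorem~\ref{thm:illusion}.
\end{proof}

The hypothesis holds with high probability for random regular graphs of fixed even degree $d\ge4$ \cite{F08}. It also holds for Paley graphs, where $d=(n-1)/2$ and so $\lambda(0)=\Theta(n^{2/3})$.

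\begin{theorem}\label{thm:three}
For every constant $0<A<3$ there are arbitrarily large graphs and stubbornness vectors $s$ with $\kappa(As)=\Omega(n)$ and $\lambda(s)=O(\sqrt n)$.
\end{theorem}
\begin{proof}
Fix $\delta\in(0,1/2)$ with $A(1/2+\delta)\le3/2$, and let $q$ be a large prime. The graph has four groups of players:
\begin{itemize}
\item the set $P$ of the $q^2$ points of the affine plane over $\mathbb F_q$, with stubbornness $n$;
\item a set $T$ of $\lfloor\delta q^2/8\rfloor$ lines of this plane, with stubbornness $(1/2+\delta)q$;
\item a set $H$ of $(q+1)/2$ {\em hubs}, with stubbornness $1/2$;
\item a set $Q$ of $|P|+|T|+|H|-1$ further players, with stubbornness $n$.
\end{itemize}
Each line is adjacent to its $q$ points, and each hub is adjacent to all of $T\cup Q$. There are no other edges. Thus $m=|P|+|T|+|H|$ and $n=\Theta(q^2)$.

The set $P\cup H$ has size $m-|T|$, and it puts pressure $q+|H|>3q/2$ on every line. So $T$ is a swing coalition for $As$, and $\kappa(As)=\Omega(n)$.

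Now let $B$ be subvertable for $s$, and let $S$ be a reachable equilibrium with $|S|\ge m$. The players of $P\cup Q$ never move. So the gap of $B$ is at most $|H|+|L|$, where $L=(S\setminus B)\cap T$. We may assume that $L$ is not empty.

Every line $t\in L$ has $h_t(S)\ge(1/2+\delta)q$. This exceeds $q-|H|$, so $S$ contains a hub. The pressure on this hub is an integer that is at least $-1/2$, so it is nonnegative. Hence $|S\cap Q|\ge(|Q|-|T|)/2\ge q^2/2$. Since $|B|<m$, and $S$ agrees with $B$ on $P\cup Q$, the set $X=S\cap P$ satisfies
$$|X|\le q^2/2+|T|+|H|\le(1/2+\delta/4)q^2.$$
On the other hand, every $t\in L$ satisfies $2|t\cap X|-q+|H|\ge(1/2+\delta)q$. For large $q$, it follows that
$$|t\cap X|-\frac{|X|}{q}\ge\frac{\delta q}{4}-\frac14\ge\frac{\delta q}5.$$
The plane has $q^2+q$ lines, each point lies on $q+1$ of them, and two distinct points lie on exactly one. Summing over all lines $\ell$ therefore gives
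$$\sum_\ell\Bigl(|\ell\cap X|-\frac{|X|}q\Bigr)^2=q|X|-\frac{|X|^2}{q}\le\frac{q^3}4.$$
So $|L|\le7q/\delta^2$, and $\lambda(s)=O(q)=O(\sqrt n)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AN06} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. {\em SIAM J. Comput.}, 35(4), 2006.

\bibitem{AS16} N.~Alon and J.~H. Spencer. {\em The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{ACFGP15} V.~Auletta, I.~Caragiannis, D.~Ferraioli, C.~Galdi, and G.~Persiano. Minority becomes majority in social networks. In {\em WINE}, 2015. arXiv:1402.4050.

\bibitem{ACFGP16} V.~Auletta, I.~Caragiannis, D.~Ferraioli, C.~Galdi, and G.~Persiano. Discrete preference games in heterogeneous social networks: Subverted majorities and the swing player. arXiv preprint, March 2016. See also: Information retention in heterogeneous majority dynamics. In {\em WINE}, 2017.

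\bibitem{ACFGP17} V.~Auletta, I.~Caragiannis, D.~Ferraioli, C.~Galdi, and G.~Persiano. Robustness in discrete preference games. In {\em AAMAS}, 2017.

\bibitem{AFG18} V.~Auletta, D.~Ferraioli, and G.~Greco. Reasoning about consensus when opinions diffuse through majority dynamics. In {\em IJCAI}, 2018.

\bibitem{BE17} R.~Bredereck and E.~Elkind. Manipulating opinion diffusion in social networks. In {\em IJCAI}, 2017.

\bibitem{CKO13} F.~Chierichetti, J.~Kleinberg, and S.~Oren. On discrete preferences and coordination. In {\em EC}, 2013.

\bibitem{D74} M.~H. DeGroot. Reaching a consensus. {\em J. Amer. Statist. Assoc.}, 69, 1974.

\bibitem{FGV12} D.~Ferraioli, P.~W. Goldberg, and C.~Ventre. Decentralized dynamics for finite opinion games. In {\em SAGT}, 2012.

\bibitem{FJ90} N.~E. Friedkin and E.~C. Johnsen. Social influence and opinions. {\em J. Math. Sociol.}, 15, 1990.

\bibitem{F08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. {\em Mem. Amer. Math. Soc.}, 195(910), 2008.

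\bibitem{GS26} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957, 2026.

\bibitem{GKLRT23} U.~Grandi, L.~Kanesh, G.~Lisowski, M.~S. Ramanujan, and P.~Turrini. Identifying and eliminating majority illusion in social networks. In {\em AAAI}, 2023.

\bibitem{JBKZ25} M.~Jankola, F.~Behrens, C.~Koller, and L.~Zdeborov\'a. Minority takeover in majority dynamics: Searching for rare initializations via the history passing algorithm. arXiv:2512.16021, 2025.

\bibitem{K02} G.~Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. {\em Adv. in Appl. Math.}, 29, 2002.

\bibitem{LYW16} K.~Lerman, X.~Yan, and X.-Z. Wu. The ``majority illusion'' in social networks. {\em PLoS ONE}, 11(2), 2016.

\bibitem{M74} B.~Maurey. Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. {\em Ast\'erisque}, 11, 1974.

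\bibitem{MNT14} E.~Mossel, J.~Neeman, and O.~Tamuz. Majority dynamics and aggregation of information in social networks. {\em Auton. Agents Multi-Agent Syst.}, 28, 2014.

\bibitem{P02} D.~Peleg. Local majorities, coalitions and monopolies in graphs: a review. {\em Theoret. Comput. Sci.}, 282, 2002.

\bibitem{S16} W.~Suksompong. Assigning a small agreeable set of indivisible items to multiple players. In {\em IJCAI}, 2016. arXiv:1606.08077.

\bibitem{Sz76} S.~J. Szarek. On the best constants in the Khinchin inequality. {\em Studia Math.}, 58, 1976.

\bibitem{TT15} O.~Tamuz and R.~J. Tessler. Majority dynamics and the retention of information. {\em Israel J. Math.}, 206, 2015.
\end{thebibliography}

\end{document}
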